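\documentclass[10pt, reqno]{amsart}
\usepackage{amsthm, amsmath, amssymb, geometry, hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\LC}{\mathcal L_{\C}}
\newcommand{\MCG}{\mathrm{MCG}(S)}
\newcommand{\TSTS}{\mathcal T(S)\times \mathcal T(\overline S)}
\newcommand{\DSDS}{\mathcal D(S)\times \mathcal D(\overline S)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Sharp domains for the Bers theorem for $\mathrm{SL}(3,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

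\begin{abstract}
El Emam and Sagman extended the Labourie-Loftin parametrization of the Hitchin component $\mathrm{Hit}_3(S)$ holomorphically to an unspecified neighbourhood of three loci in $\mathrm{Hit}_3(S)\times\overline{\mathrm{Hit}_3(S)}$, and asked whether it extends to the whole product. We prove that it does not, and we extend it to explicit domains. Over a single Riemann surface we find the largest balanced domain $D$ such that the map extends to $D\times\overline D$. On the plane spanned by a cubic differential and its conjugate we find the largest star-shaped domain of extension. Both are described by the existence threshold for minimal Lagrangians in $\mathbb{CH}^2$. Over two different Riemann surfaces we give a domain that depends only on their Teichm\"uller distance, and show that it must shrink as the distance grows. Except for the result on $D\times \overline D$, everything is proved for all split real simple Lie groups.

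Along the way we prove that $\Delta_h-2$ is invertible for every Bers metric $h$, as El Emam and Sagman predicted.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, $S$ is a closed oriented surface of genus $\mathrm g\geq 2$, $\overline S$ is $S$ with its orientation reversed, and $\mathcal T(S)$ is the Teichm\"uller space. Uniformization is a real analytic map from $\mathcal T(S)$ to the $\mathrm{PSL}(2,\C)$-character variety. Bers' simultaneous uniformization theorem \cite{Be1} continues it holomorphically from the diagonal to all of $\TSTS$.

For $\SL(3,\R)$, the role of uniformization is played by the diffeomorphism
\[\mathcal L\colon \mathcal M_3(S)\to \mathrm{Hit}_3(S)\]
of Labourie \cite{Lab1} and Loftin \cite{Lof}. It sends a point $[c,Q]$ of the bundle of holomorphic cubic differentials over $\mathcal T(S)$ to the holonomy of a hyperbolic affine sphere. Using complex affine spheres, El Emam and Sagman \cite[Theorem A]{ES1} continued $\mathcal L$ holomorphically to an open subset of $\mathcal M_3(S)\times\mathcal M_3(\overline S)$ containing the diagonal, $\mathcal M_3(S)\times\mathcal T(\overline S)$ and $\mathcal T(S)\times\mathcal M_3(\overline S)$. Their open set comes from the inverse function theorem, with no estimate on its size.

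They also asked whether there is a global extension, and they showed that the solution of the Gauss equation has none \cite[Theorem C]{ES1}. This leaves the question open, since the holonomy might continue where the surface does not. In the sequel \cite{ES3} the negative answer is stated as an expectation. In this paper we prove it, and we replace the unspecified open set by explicit domains, two of which are optimal.

\subsection{Explicit domains for the Bers theorem}
Write $\|Q\|$ for the supremum of the norm of $Q$ in the hyperbolic metric, and $K(c_1,c_2)\geq 1$ for the extremal quasiconformal dilatation between $[c_1]$ and $[c_2]$. If $h$ is the hyperbolic metric of $c$, the structural equation for minimal Lagrangians in $\mathbb{CH}^2$ with data $(c,tQ)$ is, in the notation of \cite{ES1},
\begin{equation}\label{eq:minlag}
\Delta_h v=e^{2v}-1+\tfrac{t^2}{4}h(Q,\overline Q)e^{-4v}.
\end{equation}
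We define $\nu(Q)$ by
\[1/\nu(Q)=\sup\{t\geq 0: \text{\eqref{eq:minlag} has a real solution}\},\]
so that $\nu(sQ)=|s|\nu(Q)$. Remark \ref{rem:nu} gives elementary bounds for $\nu$. The \textbf{twistor action} of $\zeta\in\C^*$ multiplies $Q_1$ by $\zeta$ and $\overline{Q_2}$ by $\zeta^{-1}$.

\begin{thma}
There is a connected open set $\Omega\subset\mathcal M_3(S)\times\mathcal M_3(\overline S)$, invariant under the mapping class group $\MCG$ and the twistor action, on which $\mathcal L$ has a unique holomorphic extension
\[\LC\colon\Omega\to\chi(\pi_1(S),\SL(3,\C)),\]
and which contains every point $([c_1,Q_1],[\overline{c_2},\overline{Q_2}])$ satisfying one of the following.
\begin{enumerate}
\item $\|Q_1\|\,\|Q_2\|<e^{-CK(c_1,c_2)}$, where $C$ is a constant independent of $S$.
\item $c_1=c_2$ and $(Q_1,\overline{Q_2})=(sQ,t\overline Q)$, with $s,t\in\C$ and $st\,\nu(Q)^2\notin(-\infty,-1]$.
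\item $c_1=c_2$ and $\nu(Q_1)\nu(Q_2)<1$.
\end{enumerate}
The map $\LC$ is $\MCG$-equivariant, it restricts to Bers' map on $\TSTS$, and its values are holonomies of complex affine spheres.
\end{thma}

The three loci of \cite{ES1} are the cases $Q_1=0$ and $Q_2=0$ of (1), and the case $s=t=1$ of (2).

\subsection{The limits of the extension}
Each of the three conditions has a converse.

\begin{thmb}
Let $[c,Q]\in\mathcal M_3(S)$ with $Q\neq0$. Then $0<\nu(Q)<\infty$, and the following hold.
\begin{enumerate}
\item The map $(s,t)\mapsto\LC([c,sQ],[\overline c,t\overline Q])$, on the domain of Theorem A(2), has no holomorphic or meromorphic extension to a neighbourhood of any point with $st\,\nu(Q)^2=-1$.
\item No holomorphic map on an open set containing $\{[c,Q]\}\times\mathcal M_3(\overline S)$ agrees with $\mathcal L$ on the diagonal. In particular, $\mathcal L$ has no holomorphic extension to $\mathcal M_3(S)\times\mathcal M_3(\overline S)$.
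\end{enumerate}
Moreover, there is a constant $C'=C'(S)$ with the following property.
\begin{enumerate}
\item[(3)] If $K\geq 1$ and $\LC$ extends holomorphically from a neighbourhood of $\TSTS$ to an open set containing $\{K(c_1,c_2)\leq K,\ \|Q_1\|\,\|Q_2\|<\varepsilon\}$, then $\varepsilon\leq C'K^{-3/2}$.
\end{enumerate}
\end{thmb}

Thus Theorem A(2) describes the largest domain of extension in the $(s,t)$-plane that is star-shaped about the origin. Likewise, $D=\{\nu<1\}$ is the largest balanced domain of cubic differentials on $(S,c)$ such that $\LC$ extends to $D\times\overline D$, because any other contains some $Q$ with $\nu(Q)=1$ or lies in this one, and such a pair $(Q,-\overline Q)$ is singular. Also, a slice $\{[c,Q]\}\times\mathcal M_3(\overline S)$ lies in a domain of extension exactly when $\mathcal L([c,Q])$ is Fuchsian.

We do not determine the optimal rate between $e^{-CK}$ and $K^{-3/2}$. Nor do we locate the first singularity along a general ray, or study the injectivity of $\LC$.

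\subsection{Other Lie groups}
Let $G$ be a split real simple Lie group of adjoint type with Coxeter number $d$, and let $\mathcal M_d(S)$ be the bundle of holomorphic $d$-differentials. Cyclic Higgs bundles in the Hitchin section give a map $\mathcal L_G$ from $\mathcal M_d(S)$ to the Hitchin component, which is a diffeomorphism in rank $2$ \cite{Lab2}. We define $\nu$ in this generality in Section \ref{sec:barriers}.

\begin{thmc}
Theorem A without item (3), and all of Theorem B, hold for $\mathcal L_G$. The values of the extension are holonomies of solutions to the complex affine Toda equations, the constants also depend on $G$, and $K^{-3/2}$ becomes $K^{-d/2}$.
\end{thmc}

\subsection{Analytic results}
A pair $(c_1,\overline{c_2})$ of smooth complex structures determines a complex metric $h$ of curvature $-1$, its Bers metric. In \cite[Theorem D]{ES1}, $\Delta_h-2$ is shown to be invertible for an open dense set of pairs, and the authors predict that it always is. Theorem A(1) rests on a quantitative form of this prediction.

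\begin{thmd}
For every integer $m\geq1$ and every Bers metric $h$, the operator $\Delta_h-m(m+1)$ is invertible on $C^\infty(S,\C)$. If the identity $(S,c_1)\to(S,c_2)$ is $K$-quasiconformal, then
\[\|f\|_\infty\leq e^{C_mK}\,\|\Delta_hf-m(m+1)f\|_\infty\qquad\text{for all }f\in C^2(S,\C),\]
where $C_m$ depends only on $m$.
\end{thmd}

The fact behind Theorems A(2) and B is of a different kind. At every point of $S$, the conformal factor of the Blaschke metric is a \emph{Pick function} of $\tau=st$: it has non-negative imaginary part on the upper half-plane (Proposition \ref{prop:slit}). This positivity prevents singularities from cancelling when we integrate over $S$. The resulting integral can be read off from the holonomy through Goldman's symplectic form.

\subsection{Outline of the paper}
We work with a general $G$ throughout, so Theorem C is proved together with Theorems A and B. Section \ref{sec:prelim} sets up the equations, and Section \ref{sec:green} proves Theorem D. In Section \ref{sec:ext} we construct $\Omega$ and $\LC$ and treat condition (1). In Section \ref{sec:single} we treat conditions (2) and (3) and finish the proof of Theorem A. Theorem B is proved in Section \ref{sec:sing}.

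\subsection{Related work}
The closest earlier results are Theorems B and B$'$ of \cite{ES3}. They extend $\mathcal L_G$ continuously to a set containing the three loci, and as a holomorphic immersion on its interior. For a general $G$, that interior is only shown to meet $\mathcal M_d(S)\times\mathcal T(\overline S)$ in a dense subset. Whether one can take a full neighbourhood is left open there, and Theorem C shows that one can. For $\mathrm{PSL}(2,\R)$ and a single Riemann surface, \cite{ES4} gives a twistor-invariant domain containing the diagonal, the two axes, and the almost-Fuchsian part of the anti-diagonal. The complex affine Toda equations and their flat connections are taken from \cite{ES3}, and the Laplacian of a Bers metric goes back to Kim \cite{Kim}.

Equation \eqref{eq:minlag} was studied by Loftin-McIntosh \cite{LM} and Huang-Loftin-Lucia \cite{HLL}, and the idea that it obstructs a global extension is from \cite{ES1}. Proposition \ref{prop:goldman} is a version of Hitchin's observation that the energy generates the circle action \cite{Hi}; see \cite{ES4,EMRST,Tam} for closely related versions. We also adapt the classical construction of the hyperbolic resolvent from Legendre functions \cite{Fay}, the convexity arguments used for Gelfand-type equations \cite{CR}, and maximum principles for Toda systems in the spirit of Dai-Li \cite{DL}.

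\section{Preliminaries}\label{sec:prelim}
\subsection{Teichm\"uller space and Bers metrics}
Let $\mathcal C(S)$ be the Fr\'echet manifold of smooth complex structures, seen as the convex set of smooth Beltrami forms of norm less than $1$. Let $\mathcal D(S)\to\mathcal C(S)$ be the pull-back of $\mathcal M_d(S)$. The projection $\mathcal D(S)\to\mathcal M_d(S)$ is holomorphic, it has local holomorphic sections through every point, and its fibers are the orbits of $\mathrm{Diff}_0(S)$ \cite{EE,Be2}. We write points of $\DSDS$ as
\[\sigma=(c_1,q_1,\overline{c_2},\overline{q_2}),\qquad\text{and put}\qquad \kappa\sigma=(c_1,\kappa q_1,\overline{c_2},\kappa\overline{q_2}).\]

Bers' theorem gives equivariant embeddings $z,w\colon\widetilde S\to\C$ onto the two domains of discontinuity of a quasi-Fuchsian group, holomorphic for $c_1$ and $\overline{c_2}$ respectively. We normalize them to send three fixed boundary points to $0,1,\infty$. The \textbf{Bers metric} \cite{BEE} is $h=-4(z-w)^{-2}dz\,dw$. The maps $z,w$ and the tensors $h,q_1,\overline{q_2}$ depend holomorphically on $\sigma$ in the $C^\infty$ topology; see \cite{AB,Be2,ES2} and \cite[Section 6.2]{ES1}.

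For any holomorphic coordinates $z$ for $c_1$ and $w$ for $\overline{c_2}$, we write $df=f_zdz+f_wdw$. These two derivatives commute. If $h=\lambda\,dz\,dw$, then
\[\Delta_hf=\frac4\lambda f_{zw},\qquad dA_h=\frac i2\lambda\,dz\wedge dw,\qquad(\log\lambda)_{zw}=\frac\lambda2 .\]
The operator $\Delta_h$ is elliptic with smooth coefficients, so the usual $L^p$ and Schauder estimates apply. It has index zero, because $h$ can be deformed through Bers metrics to a Riemannian one.

\subsection{Lie theory and character varieties}\label{sec:lie}
Let $G^{\C}$ be the complex adjoint group, or $\SL(3,\C)$ when $G=\SL(3,\R)$. Let $\mathfrak h$ be a Cartan subalgebra of its Lie algebra, $\mathfrak a\subset\mathfrak h$ the real span of the coroots, and $\langle\cdot,\cdot\rangle$ the Killing form. Let $\alpha_1,\dots,\alpha_l$ be the simple roots and $\alpha_0$ the lowest root. For $0\leq i\leq l$, take the coroot $H_i$ and Chevalley root vectors $X_i,Y_i$ for $\alpha_i,-\alpha_i$. Then $[X_i,Y_j]=\delta_{ij}H_i$, and $\alpha_i(H_j)\leq0$ for $i\neq j$. There are positive integers $n_i,n_i^\vee$ and positive numbers $r_i$ such that
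\[\sum_{i=0}^ln_i\alpha_i=0,\qquad n_0=1,\qquad H_0=-\sum_{i=1}^ln_i^\vee H_i,\]
and such that $x=\sum_{i=1}^lr_iH_i$ satisfies $\alpha_i(x)=1$ for $i\geq1$ and $\alpha_0(x)=1-d$. For $u\in\mathfrak h$ we write $u=\sum_{i=1}^lu_iH_i$.

Put $X=\sum_{i\geq1}\sqrt{r_i}X_i$ and $Y=\sum_{i\geq1}\sqrt{r_i}Y_i$. Then $(\sqrt2X,2x,\sqrt2Y)$ is a principal $\mathfrak{sl}_2$-triple with zero weight space $\mathfrak h$. Hence the operator
\[B\colon\mathfrak h\to\mathfrak h,\qquad Bu=2[Y,[X,u]]=2\sum_{i\geq1}r_i\alpha_i(u)H_i,\]
is diagonalizable, with eigenvalues $m(m+1)$ as $m\geq1$ runs through the exponents \cite{Kos}.

The character variety $\chi=\mathrm{Hom}(\pi_1(S),G^{\C})/\!\!/G^{\C}$ is an affine variety, which we embed in some $\C^N$. A map to $\chi$ is holomorphic, or meromorphic, if its coordinates are. The classes of irreducible representations whose centralizer is the center form a smooth Zariski open subset $\chi^{\mathrm{good}}$, which contains the Hitchin component. On it, the cup product defines Goldman's algebraic $2$-form $\omega_G$. On variations of a flat connection, $\omega_G(\dot A,\dot A')=\int_S\langle\dot A\wedge\dot A'\rangle$. See \cite{Gol,Sik}.

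\subsection{The complex affine Toda equations}\label{sec:toda}
Given $\sigma$, write $q_1=\varphi_1dz^d$ and $\overline{q_2}=\varphi_2dw^d$. The \textbf{potential} of $\sigma$ is the function $P=(2/\lambda)^d\varphi_1\varphi_2$ on $S$. The complex affine Toda equations for $u\colon S\to\mathfrak h$ are
\begin{equation}\label{eq:toda}
\tfrac12\Delta_hu=\sum_{i=0}^lU_iH_i-x,\qquad U_0=Pe^{\alpha_0(u)},\qquad U_i=r_ie^{\alpha_i(u)}\quad(i\geq1).
\end{equation}
In components, $\frac12\Delta_hu_i=U_i-r_i-n_i^\vee U_0$. We seek solutions in the H\"older space $C^{2,1/2}$; they are automatically smooth. A solution is \textbf{rigid} if the linearization
\begin{equation}\label{eq:lin}
\xi\mapsto\tfrac12\Delta_h\xi-\sum_{i=0}^lU_i\,\alpha_i(\xi)H_i
\end{equation}
is injective, and hence an isomorphism $C^{2,1/2}\to C^{0,1/2}$.

On $\widetilde S$, put $\psi=u+x\log(\lambda/2)$ and
\begin{equation}\label{eq:conn}
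A=(-\psi_z+Y+\varphi_1Y_0)\,dz+\mathrm{Ad}(e^\psi)(X+\varphi_2X_0)\,dw .
\end{equation}
The curvature of $d+A$ is $(\psi_{zw}-\frac\lambda2\sum_{i=0}^l U_iH_i)\,dz\wedge dw$, which vanishes exactly when \eqref{eq:toda} holds. For a deck transformation $\gamma$, one has $\gamma^*A=g_\gamma^{-1}Ag_\gamma+g_\gamma^{-1}dg_\gamma$, where $g_\gamma=\exp(x\log(z\circ\gamma)_z)$. This is well defined since $\exp(2\pi ix)=1$. So a solution gives a flat connection on a $G^{\C}$-bundle over $S$ that depends only on $c_1$, and thus a holonomy in $\chi$. By holomorphic dependence for linear ODEs, a holomorphic family of solutions gives a holomorphic family of homomorphisms.

If $(c_1,q_1)=(c_2,q_2)$ and $u$ is real, meaning $\mathfrak a$-valued, then \eqref{eq:toda} is Hitchin's equation for the cyclic Higgs field $(Y+\varphi_1Y_0)dz$. The holonomy is then $\mathcal L_G([c_1,q_1])$ \cite{Bar,Lab2}. Other conventions rescale $q$ by a constant, which affects none of our statements.

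For $\SL(3,\C)$ we have $x=H_1+H_2=-H_0$, and for $u=2vx$ equation \eqref{eq:toda} becomes
\begin{equation}\label{eq:gauss}
\Delta_hv=e^{2v}-1-Pe^{-4v}.
\end{equation}
The Pick differential $Q$ is a fixed multiple of $q$, and $P=\frac14h(Q_1,\overline{Q_2})$. By \cite[Section 3.4]{ES1}, a solution of \eqref{eq:gauss} gives a complex affine sphere with Blaschke metric $e^{2v}h$. In the basis $x$, $H_1-H_2$, twice the linearization is
\begin{equation}\label{eq:split}
(\Delta_h-2e^{2v}-4Pe^{-4v})\oplus(\Delta_h-6e^{2v}).
\end{equation}
In particular, rigid solutions are infinitesimally rigid in the sense of \cite{ES1}.

\section{The Green's function of a Bers metric}\label{sec:green}
In this section the identity $(S,c_1)\to(S,c_2)$ is $K$-quasiconformal. We may assume $K>1$, and we put $k=(K-1)/(K+1)$.

\subsection{Distortion estimates}
For $a\in\C^*$, set $D(a)=5+|\log|a||$. The following is a form of Schottky's theorem.

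\begin{lem}\label{lem:schottky}
Let $t\mapsto a_t$ be a holomorphic map from the unit disk $\D$ to $\C\setminus\{0,1\}$, and let $t,t'\in[0,k]$.
\begin{enumerate}
\item $D(a_t)\leq KD(a_{t'})$.
\item Any holomorphic logarithm satisfies $|\log a_k-\log a_0|\leq(K-1)D(a_0)$.
\item If $|a_0|\leq1$, then $|a_k|\leq e^{5K}|a_0|^{1/K}$.
\end{enumerate}
\end{lem}
\begin{proof}
The hyperbolic density of $\C\setminus\{0,1\}$ is at least $1/(|a|D(a))$ \cite{Hem}. Parametrize $[0,k]$ by hyperbolic arclength $s\in[0,\log K]$. The Schwarz lemma gives $|\frac d{ds}\log a|\leq D(a)$, and (1) and (2) follow by integration.

If $|a_t|<1$ on $[0,k]$, then $D(a_0)\leq KD(a_k)$ gives $|a_k|\leq e^5|a_0|^{1/K}$. Otherwise $|a_t|=1$ for some $t$, so $D(a_0),D(a_k)\leq5K$. Then $|a_k|\leq e^{5K-5}$ and $|a_0|^{1/K}\geq e^{-5}$. This proves (3).
\end{proof}

Fix any point of $\widetilde S$, and identify $(\widetilde S,c_1)$ with $\D$ so that this point is $0$. Carry $\overline{c_2}$ to the exterior of $\D$ by $y\mapsto1/\overline y$. This gives a Beltrami coefficient $\mu$ with $|\mu|\leq k$, which we extend by zero to $\D$. For $t\in\D$, let $F_t$ be the quasiconformal map of the sphere with coefficient $t\mu/k$ that fixes $0,1,\infty$. For $y\in\D$, put
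\[z_t(y)=F_t(y),\qquad w_t(y)=1/F_t(1/\overline y),\qquad\eta_t=z_tw_t .\]
For $y\neq0$ these are holomorphic in $t$ \cite{AB}, and they omit $0$ and $1$ because $F_t$ is injective. At $t=0$ they equal $y$, $\overline y$ and $|y|^2$.

For the rest of this section, $z,w,\eta$ denote their values at $t=k$. Up to a common M\"obius transformation, $z$ and $1/w$ are the Bers maps. Hence
\[h=\frac{4\,dz\,dw}{(1-\eta)^2},\qquad\Delta_hf=(1-\eta)^2f_{zw},\qquad dA_h=\frac{2i\,dz\wedge dw}{(1-\eta)^2}.\]

\begin{lem}\label{lem:area}
For $0<r\leq1$, we have $\int_{|y|<r}|dz\wedge dw|\leq2\pi\sqrt K\,e^{10K}r^{2/K}$. Moreover, the potential of $\sigma$ satisfies $\|P\|_\infty\leq2^de^{10dK}\|q_1\|\,\|q_2\|$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:schottky}(3), $z$ and $w$ map $\{|y|<r\}$ injectively into the disk of radius $e^{5K}r^{1/K}$. Since $z$ is holomorphic in $y$, the density of $|dz\wedge dw|$ is $2|z'||\partial_{\overline y}w|$. The Jacobian of $w$ has absolute value at least $(1-k^2)|\partial_{\overline y}w|^2\geq|\partial_{\overline y}w|^2/K$. The first claim follows from Cauchy-Schwarz.

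By Lemma \ref{lem:schottky}(1), $e^{-5K}\leq|F_k|\leq e^{5K}$ on the unit circle. So $z(\D)$ and $w(\D)$ contain the disk of radius $e^{-5K}$ about $0$, and their hyperbolic densities at $0$ are at most $2e^{5K}$. Since $\lambda(0)=4$, this bounds $|P(0)|$ as claimed, and the point $0$ was arbitrary.
\end{proof}

\subsection{Proof of Theorem D}
Here $C$ denotes constants depending only on $m$. The Legendre function of the second kind is
\[\mathsf Q_m(\xi)=\tfrac12\mathsf P_m(\xi)\log\frac{\xi+1}{\xi-1}-\mathsf W_m(\xi),\]
where $\mathsf P_m$ and $\mathsf W_m$ are polynomials and $\mathsf P_m(1)=1$. For every branch of the logarithm it solves $((\xi^2-1)\mathsf Q_m')'=m(m+1)\mathsf Q_m$. The principal branch vanishes to order $m+1$ at $\infty$.

For $y\neq0$, let $\ell(y)$ be the logarithm of $\eta(y)$ obtained by continuing the real number $\log\eta_0(y)$ along $t\in[0,k]$. It is continuous in $y$, hence smooth. On $\D\setminus\{0\}$ define
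\[g=-\tfrac12\mathsf P_m(\xi)\,\ell-\mathsf W_m(\xi),\qquad\xi=\frac{1+\eta}{1-\eta}.\]
On holomorphic functions of $\eta$, the Laplacian acts as $(1-\eta)^2\partial_\eta\,\eta\,\partial_\eta=\partial_\xi(\xi^2-1)\partial_\xi$. So $Lg=0$, where $L=\Delta_h-m(m+1)$.

\emph{Step 1: $g$ is integrable.} We claim that
\begin{equation}\label{eq:gbound}
|g|\leq e^{CK}\,(1+\log(1/|y|))\,|1-\eta|^2 .
\end{equation}
If $|1-\eta_t|<1/e$ for all $t\in[0,k]$, then $\ell$ is the principal logarithm. So $|g|\leq C|1-\eta|^{m+1}$, which suffices since $m\geq1$. Otherwise, as $|1-\eta_0|<1$, there is a $t$ with $1/e\leq|1-\eta_t|\leq1$. Lemma \ref{lem:schottky}(1), applied to $1-\eta_t$, gives $|1-\eta|\geq e^{-6K}$, and hence $|\xi|\leq3e^{6K}$. Lemma \ref{lem:schottky}(2) gives $|\ell|\leq K(5+2\log(1/|y|))$. This proves \eqref{eq:gbound}.

Summing over the annuli $e^{-n-1}\leq|y|<e^{-n}$ and using Lemma \ref{lem:area},
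\begin{equation}\label{eq:L1}
\int_\D|g|\,|dA_h|\leq e^{CK}\sum_{n\geq0}(n+2)e^{-2n/K}\leq e^{C_mK}.
\end{equation}

\emph{Step 2: Green's formula.} Let $f\in C^2(\D)$ have compact support. Away from $0$,
\[g\,Lf\,dA_h=2i(gf_{zw}-fg_{zw})\,dz\wedge dw=2i\,d(gf_w\,dw+fg_z\,dz).\]
Near $0$ we have $g=O(\log(1/|y|))$ and $g_z=-\frac1{2z}+O(1)$. Stokes' theorem outside a shrinking disk therefore gives
\begin{equation}\label{eq:green}
\int_\D g\,Lf\,dA_h=-2\pi f(0).
\end{equation}

Now let $f$ be the lift of a $C^2$ function on $S$. Choose $\beta\in C_0^\infty(\D)$ whose translates $\beta\circ\gamma$, $\gamma\in\pi_1(S)$, sum to $1$. The locally finite sum $\sum_\gamma|L((\beta\circ\gamma)f)|$ is $\pi_1(S)$-invariant, hence bounded. By \eqref{eq:L1} and dominated convergence, we can sum \eqref{eq:green} over the functions $(\beta\circ\gamma)f$. So \eqref{eq:green} holds for $f$.

Since the point $0$ was arbitrary, \eqref{eq:L1} and \eqref{eq:green} give the estimate in Theorem D. In particular $L$ is injective. Being elliptic of index zero, it is invertible. \qed

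\section{The holomorphic extension}\label{sec:ext}
\subsection{Principal solutions}
At $P=0$ and $u=0$, the linearization is $\frac12(\Delta_h-B)$. By Theorem D and Section \ref{sec:lie}, it is invertible for every Bers metric.

\begin{defn}
Let $\widehat\Omega\subset\DSDS$ be the set of $\sigma$, with potential $P$, for which there is a continuous path $u^\kappa$, $\kappa\in[0,1]$, of rigid solutions with potential $\kappa P$, starting at $u^0=0$. We call $u_\sigma=u^1$ the \textbf{principal solution}, and denote its holonomy by $hol(\sigma)$. Let $\Omega$ be the image of $\widehat\Omega$ in $\mathcal M_d(S)\times\mathcal M_d(\overline S)$.
\end{defn}

By the implicit function theorem and compactness of $[0,1]$, the path is unique, $\widehat\Omega$ is open, and $u_\sigma$ and $hol(\sigma)$ are holomorphic in $\sigma$. The set $\widehat\Omega$ contains every $\sigma$ with $P=0$, and with $\sigma$ it contains $\kappa\sigma$ for $\kappa\in[0,1]$. It is invariant under orientation preserving diffeomorphisms acting diagonally, and under the twistor action, which preserves $P$. So $\Omega$ is open, connected, and invariant under $\MCG$ and the twistor action.

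By uniqueness, $u_\sigma$ is real when $h$ and $P$ are real. For $\SL(3,\C)$ it is fixed by the exchange of $H_1$ and $H_2$, so it has the form $2vx$.

\begin{lem}\label{lem:cont}
Fix $\sigma$, and let $Z$ be the set of $(\kappa,u)\in[0,1]\times C^{2,1/2}$ that solve \eqref{eq:toda} with potential $\kappa P$. Suppose that $Z'\subset Z$ is open and closed, contains $(0,0)$, is bounded in $C^0$, and consists of rigid solutions. Then $\sigma\in\widehat\Omega$ and $(1,u_\sigma)\in Z'$.
\end{lem}
\begin{proof}
By elliptic estimates $Z'$ is compact, and by rigidity $Z'\to[0,1]$ is a local homeomorphism. So it is a covering, and we lift $[0,1]$ starting at $(0,0)$.
\end{proof}

The same proof applies if $Z$ contains only the real solutions when $h$ and $P$ are real, or only those of the form $2vx$ for $\SL(3,\C)$.

\subsection{Descent to $\Omega$}
In \cite{ES1}, invariance of the holonomy under $\mathrm{Diff}_0(S)\times\mathrm{Diff}_0(S)$ is handled with complex Lie derivatives. Theorem D lets us use Taylor coefficients instead.

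\begin{lem}\label{lem:descent}
Let $f$ be a holomorphic function on $\DSDS$ such that $y\mapsto f(y,\overline y)$ is $\mathrm{Diff}_0(S)$-invariant. Then $f$ is $\mathrm{Diff}_0(S)\times\mathrm{Diff}_0(S)$-invariant.
\end{lem}
\begin{proof}
Orbits are connected by smooth paths. By symmetry, it suffices to show that the derivative of $f$ at $(y_1,\overline{y_2})$ kills each vector $V$ tangent to the orbit of $y_1$.

Choose a finite dimensional complex space $E$ of smooth Beltrami forms containing the projections of $y_1$, $y_2$ and $V$, and let $\mathcal Y$ be the restriction of $\mathcal D(S)$ to $E\cap\mathcal C(S)$. This is a connected complex manifold. For $E$ large enough, $\mathcal Y\to\mathcal M_d(S)$ is a submersion at $y_1$. We can then extend $V$ to a holomorphic vector field, tangent to the fibers, on a connected neighbourhood $\mathcal Y'$ of $y_1$.

The derivative $Vf$ in the first variable is holomorphic on $\mathcal Y'\times\overline{\mathcal Y}$. On the diagonal it is the $(1,0)$-derivative of $y\mapsto f(y,\overline y)$ along a fiber, so it vanishes there. The diagonal is totally real of maximal dimension, so $Vf\equiv0$.
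\end{proof}

\begin{prop}\label{prop:descent}
The map $hol$ descends to a $\MCG$-equivariant holomorphic map $\LC\colon\Omega\to\chi$, which locally lifts holomorphically to $\mathrm{Hom}(\pi_1(S),G^{\C})$.
\end{prop}
\begin{proof}
Each Taylor coefficient of $\kappa\mapsto hol(\kappa\sigma)\in\C^N$ at $\kappa=0$ is a holomorphic function of $\sigma$ on all of $\DSDS$. It is invariant under the diagonal action of $\mathrm{Diff}_0(S)$, so Lemma \ref{lem:descent} applies. If $\sigma,\sigma'\in\widehat\Omega$ have the same image, then $hol(\kappa\sigma)$ and $hol(\kappa\sigma')$ are analytic on $[0,1]$ with the same Taylor series at $0$. So $hol(\sigma)=hol(\sigma')$. Local holomorphic sections give holomorphicity and the lifts. Equivariance follows from the naturality of the construction.
\end{proof}

\subsection{A domain independent of the genus}
\begin{prop}\label{prop:uniform}
There is $C=C(G)$ such that $\Omega$ contains every point with $\|q_1\|\,\|q_2\|<e^{-CK(c_1,c_2)}$.
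\end{prop}
\begin{proof}
Choose smooth representatives for which the identity is $K$-quasiconformal with $K=2K(c_1,c_2)$. (Smooth the extremal Beltrami form without increasing its norm, and correct the small error in $\mathcal T(S)$ with the Ahlfors-Weill section.)

Write \eqref{eq:toda} as $(\Delta_h-B)u=R(u,P)$. For $|u|\leq1$, the remainder satisfies $|R|\leq C_1(|u|^2+|P|)$ and $|d_uR|\leq C_1(|u|+|P|)$, with $C_1=C_1(G)$. By Theorem D, $C_1$ times the $C^0$ operator norm of $(\Delta_h-B)^{-1}$ is at most $M=e^{C_2K}\geq1$, with $C_2=C_2(G)$. Put $\delta=1/(4M)$. By Lemma \ref{lem:area}, for $C$ large enough our hypothesis gives $\|P\|_\infty\leq\delta^2$.

A solution with potential $\kappa P$ and $\|u\|_\infty\leq\delta$ then satisfies $\|u\|_\infty\leq2M\delta^2=\delta/2$. An element $\xi$ of the kernel of its linearization satisfies $\|\xi\|_\infty\leq2M\delta\|\xi\|_\infty=\frac12\|\xi\|_\infty$, so it vanishes. Apply Lemma \ref{lem:cont} to $Z'=\{\|u\|_\infty<\delta\}$.
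\end{proof}

\section{The equations over a single Riemann surface}\label{sec:single}
In this section $c_1=c_2=c$, so $h$ is the hyperbolic metric and $\Delta=\Delta_h$ is its usual Laplacian. Let $p_q\geq0$ be the potential of $(c,q,\overline c,\overline q)$. The potential of $(sq,t\overline q)$ is $st\,p_q$, and that of $(q_1,\overline{q_2})$ has absolute value $\sqrt{p_{q_1}p_{q_2}}$.

We will use the following observation. Let $y\colon S\to\mathfrak a$ be $C^2$, and let $M$ be the maximum of $y_i/r_i$ over $S$ and over $1\leq i\leq l$. At a point and an index where it is attained,
\begin{equation}\label{eq:max}
\Delta y_i\leq0\qquad\text{and}\qquad\alpha_i(y)\geq M,
\end{equation}
because $\alpha_i(y-Mx)=\sum_{j\neq i}\alpha_i(H_j)(y_j-Mr_j)\geq0$. For the minimum, both inequalities are reversed.

\subsection{Barriers}\label{sec:barriers}
For a potential $-p\leq0$, equation \eqref{eq:toda} reads $\frac12\Delta u_i=N_i(u,p)$, where
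\[N_i(u,p)=r_i(e^{\alpha_i(u)}-1)+n_i^\vee\,p\,e^{\alpha_0(u)}.\]
For real $u$, the function $N_i$ is convex in $(u,\log p)$, increasing in $p$, and non-increasing in $u_j$ for $j\neq i$.

\begin{defn}
We define $\nu(q)$ by letting $1/\nu(q)$ be the supremum of the $t\geq0$ for which there is a real solution with potential $-t^2p_q$. A \textbf{barrier} for $p\geq0$ is a $C^2$ map $\underline u\colon S\to\mathfrak a$ with $\frac12\Delta\underline u_i>N_i(\underline u,p)$ for all $i\geq1$.
\end{defn}

Proposition \ref{prop:uniform} gives $\nu(q)<\infty$. By \eqref{eq:max}, barriers have negative components, and real solutions with non-positive potential have non-positive components.

\begin{lem}\label{lem:barrier}
If $\nu(q_1)\nu(q_2)<1$, then $\sqrt{p_{q_1}p_{q_2}}$ has a barrier.
\end{lem}
\begin{proof}
Suppose first that $\nu(q)<1$, and take a real solution $u$ with potential $-t^2p_q$ for some $t>1$. The constant $-x$ is a barrier for $\epsilon p_q$ when $\epsilon>0$ is small. By convexity, $(1-\delta)u-\delta x$ is a barrier for $t^{2-2\delta}\epsilon^\delta p_q$. For small $\delta>0$, it is therefore a barrier for $p_q$.

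In general, rescale $q_1$ and $q_2$ by reciprocal factors so that $\nu(q_1),\nu(q_2)<1$. By convexity again, the average of barriers for $p_{q_1}$ and $p_{q_2}$ is a barrier for $\sqrt{p_{q_1}p_{q_2}}$.
\end{proof}

\subsection{The slit plane}
Fix $q\neq0$ and put $\tau_*=\nu(q)^{-2}\in(0,\infty]$.

\begin{prop}\label{prop:slit}
If $\tau=st\notin(-\infty,-\tau_*]$, then $(c,sq,\overline c,t\overline q)\in\widehat\Omega$. If moreover $\im\tau>0$, the principal solution satisfies $\im U_i\geq0$ for $0\leq i\leq l$.
\end{prop}
\begin{proof}
The case $\tau=0$ is clear, and by complex conjugation we may assume $\im\tau\geq0$.

\emph{Case 1: $\theta=\arg\tau\in[0,\pi)$.} For a solution $u$ with potential $\kappa\tau p_q$, put $b=\im u$ and
\[\theta_0=\theta+\alpha_0(b),\qquad\theta_i=\alpha_i(b)\quad(i\geq1).\]
Then $\theta_i$ is an argument of $U_i$, and $\sum_{i=0}^ln_i\theta_i=\theta$. Let $Z'$ be the set of solutions with $|\theta_i|<\pi$ for $0\leq i\leq l$. It is open and contains $(0,0)$. We check the other hypotheses of Lemma \ref{lem:cont}.

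\emph{Step 1: on $Z'$ we have $0\leq\theta_i\leq\theta$ for all $i$.} This shows that $Z'$ is closed, and it gives the assertion on $\im U_i$. It suffices to prove the lower bounds. Put $\beta_j=|U_j|\sin\theta_j/\theta_j\geq0$. The imaginary part of \eqref{eq:toda} is $\frac12\Delta b=\sum_j\beta_j\theta_jH_j$. If $\kappa=0$, then $\beta_0=0$, and pairing with $b$ and integrating gives $b=0$. So assume $\kappa>0$. Then no $\beta_j$ vanishes identically, and
\begin{equation}\label{eq:phases}
\tfrac12\Delta\theta_i=\sum_{j=0}^l\alpha_i(H_j)\beta_j\theta_j,\qquad0\leq i\leq l.
\end{equation}
Let $\theta_i^-=\max(-\theta_i,0)$. By Kato's inequality, and since $\alpha_i(H_j)\leq0$ for $j\neq i$, the distributions
\[\mu_i=\tfrac12\Delta\theta_i^--\sum_j\alpha_i(H_j)\beta_j\theta_j^-\]
are non-negative measures. Since $\sum n_i\alpha_i=0$, the measure $\sum n_i\mu_i$ is a Laplacian, and so has total mass zero. Thus every $\mu_i$ vanishes. The functions $\theta_i^-$ therefore solve the linear system \eqref{eq:phases}, and in particular they are $C^2$.

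By the strong maximum principle, each $\theta_i^-$ is either positive everywhere or identically zero. If $\theta_i^-\equiv0$, its equation forces $\theta_j^-\equiv0$ for every $j$ adjacent to $i$ in the extended Dynkin diagram, which is connected. The $\theta_i^-$ cannot all be positive, since $\sum n_i\theta_i\geq0$. So they all vanish.

\emph{Step 2: solutions in $Z'$ are rigid.} Let $\xi$ be in the kernel of \eqref{eq:lin}. Pairing with $\overline\xi$ and integrating gives
\[\int_S|\nabla\xi|^2dA_h+\sum_{i=0}^l\langle H_i,H_i\rangle\int_SU_i\,|\alpha_i(\xi)|^2dA_h=0.\]
All the integrands take values in the sector $0\leq\arg\leq\theta$, whose angle is less than $\pi$. So they all vanish. Hence $\alpha_i(\xi)=0$ for $i\geq1$, and $\xi=0$.

\emph{Step 3: $Z'$ is bounded.} By Step 1, $b$ is bounded, so it suffices to bound $y=\re u+\tan(\theta/2)\,b$. We have
\[\tfrac12\Delta y=\sum_{i=0}^l\frac{\cos(\theta_i-\theta/2)}{\cos(\theta/2)}|U_i|H_i-x .\]
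In components, $\frac12\Delta y_i=\gamma_ie^{\alpha_i(y)}-r_i-n_i^\vee\gamma_0e^{\alpha_0(y)}$. Here $0\leq\gamma_0\leq C$ and $C^{-1}\leq\gamma_i\leq C$ for $i\geq1$, with $C$ uniform on $Z'$. If $M_-$ is the minimum of the $y_i/r_i$, then \eqref{eq:max} gives $Ce^{M_-}\geq r_i$ for some $i$. So the $y_i$ are bounded below, and $\alpha_0(y)=\sum_j\alpha_0(H_j)y_j$ is bounded above. Applying \eqref{eq:max} at the maximum now bounds the $y_i$ above.

\emph{Case 2: $-\tau_*<\tau<0$.} By Lemma \ref{lem:barrier}, $p=|\tau|p_q$ has a barrier $\underline u$. Let $Z'$ be the set of real solutions with $u_i>\underline u_i$ for all $i$. It is open and contains $(0,0)$, and it is bounded because $u_i\leq0$. For any real solution $u$ with potential $-\kappa p$, convexity shows that $y=u-\underline u$ satisfies
\begin{equation}\label{eq:super}
\tfrac12\Delta y_i<\sum_{j=1}^lM_{ij}y_j,\qquad M_{ij}=\frac{\partial N_i}{\partial u_j}(u,\kappa p).
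\end{equation}
Since $M_{ij}\leq0$ for $i\neq j$, a solution of \eqref{eq:super} with non-negative components has positive components: the inequality would fail at a zero of $y_i$. So $Z'$ is closed.

Suppose a solution in $Z'$ is not rigid. Then the kernel contains a real $\xi$ with some component positive somewhere. For the largest $\epsilon$ such that $y-\epsilon\xi$ has non-negative components, $y-\epsilon\xi$ satisfies \eqref{eq:super} and one of its components has a zero. This is a contradiction, so Lemma \ref{lem:cont} applies.
\end{proof}

For $\SL(3,\C)$, the principal solutions in Case 2 are real and have the form $2vx$. So the two definitions of $\nu$ agree.

\subsection{The product domain for $\SL(3,\C)$}
When $q_1$ and $q_2$ are not proportional, the argument of $P$ winds around its zeros, and Step 1 above is no longer available. We compare $\re e^{2v}$ with a barrier instead.

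\begin{prop}\label{prop:product}
Let $G=\SL(3,\R)$ and $c_1=c_2$. If $p=|P|$ has a barrier, then $\sigma\in\widehat\Omega$.
\end{prop}
\begin{proof}
Put $N(y)=e^{2y}-1+pe^{-4y}$. Averaging the barrier with its image under the exchange of $H_1$ and $H_2$ gives a function $\underline v<0$ with $\Delta\underline v>N(\underline v)$.

Let $v=a+ib$ solve \eqref{eq:gauss} with potential $\kappa P$, and suppose $|b|<\pi/4$. Put
\[y=\tfrac12\log\re e^{2v}=a+\tfrac12\log\cos2b\leq a.\]
Using the concavity of $\log\cos$, and then $\cos4b\leq\cos^22b$, we get
\begin{align*}
\Delta y\leq\Delta a-\tan(2b)\Delta b=\frac{\re(e^{2ib}\Delta v)}{\cos2b}
&\leq\frac{e^{2a}\cos4b}{\cos2b}-1+\frac{pe^{-4a}}{\cos2b}\\
&\leq e^{2a}\cos2b-1+\frac{pe^{-4a}}{\cos^22b}=N(y).
\end{align*}
By convexity of $N$, the function $f=y-\underline v$ satisfies
\begin{equation}\label{eq:f}
\Delta f<Vf,\qquad V=2e^{2y}-4pe^{-4y}.
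\end{equation}
Let $Z'$ be the set of solutions with $|b|<\pi/4$ and $f>0$. It is open and contains $(0,0)$.

On $Z'$ we have $a>\underline v$, so $\kappa Pe^{-4v}$ is uniformly bounded. Since $\cos\phi+\phi\sin\phi\geq1$ for $|\phi|\leq\pi/2$,
\[\Delta(a+b^2)\geq\Delta a+2b\Delta b\geq e^{2a}(\cos2b+2b\sin2b)-C\geq e^{2a}-C.\]
Evaluating at a maximum of $a+b^2$ bounds $a$ from above. So $Z'$ is bounded, and $\cos2b>e^{2\underline v-2a}$ stays away from $0$. A limit of points of $Z'$ therefore has $|b|<\pi/4$ and $f\geq0$, and \eqref{eq:f} rules out a zero of $f$. Thus $Z'$ is closed.

For rigidity, \eqref{eq:f} gives, for any $\xi\neq0$,
\[\int_S\big(|\nabla\xi|^2+V|\xi|^2\big)dA_h>\int_S\Big(|\nabla\xi|^2+\frac{\Delta f}{f}|\xi|^2\Big)dA_h=\int_Sf^2|\nabla(\xi/f)|^2dA_h\geq0 .\]
Since $\re(2e^{2v}+4\kappa Pe^{-4v})\geq V$, the first operator in \eqref{eq:split} is injective. So is the second, because $\re e^{2v}>0$. Now apply Lemma \ref{lem:cont}.
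\end{proof}

\begin{remark}\label{rem:nu}
The constant $\underline v=\frac12\log\frac23$ gives a barrier whenever $|P|<4/27$. In the other direction, one can integrate \eqref{eq:minlag} and use the inequality of arithmetic and geometric means. These arguments, familiar from \cite{LM,HLL}, give
\[\frac{27}4\Big(\frac1{\mathrm{Area}(h)}\int_Sp^{1/3}dA_h\Big)^3\leq\nu(Q)^2\leq\frac{27}4\max_Sp,\qquad p=\tfrac14h(Q,\overline Q).\]
\end{remark}

\subsection{Proof of Theorem A}
Take $\Omega$ and $\LC$ from Section \ref{sec:ext}. Item (1) is Proposition \ref{prop:uniform}, and item (2) is Proposition \ref{prop:slit}. Item (3) follows from Lemma \ref{lem:barrier} and Proposition \ref{prop:product}.

By (2), $\Omega$ contains the diagonal. There the principal solution is real, so $\LC=\mathcal L_G$. Uniqueness follows, since $\Omega$ is connected and the diagonal is totally real of maximal dimension. For the same reason, $\LC$ agrees on $\TSTS$ with Bers' map followed by the principal embedding.

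For $\SL(3,\C)$, each $u_\sigma$ defines an infinitesimally rigid complex affine sphere. Its holonomy is holomorphic in $\sigma$ \cite[Section 6.2]{ES1}, and equals $\mathcal L$ on the diagonal. By the identity theorem it equals $hol(\sigma)$ on all of $\widehat\Omega$. This proves Theorem A and the corresponding part of Theorem C. \qed

\section{Singularities of the extension}\label{sec:sing}
Fix $c$ and $q\neq0$, and keep the notation of Section \ref{sec:single}. The principal solution with potential $\tau p_q$, and with it each $U_i$, is holomorphic in $\tau\in\C\setminus(-\infty,-\tau_*]$ and real for real $\tau$. Put
\[\mathcal E(\tau)=\int_SU_0\,dA_h .\]
Integrating \eqref{eq:toda} gives
\begin{equation}\label{eq:integrals}
\int_SU_i\,dA_h=r_i\,\mathrm{Area}(h)+n_i^\vee\mathcal E(\tau),\qquad i\geq1.
\end{equation}
For $\SL(3,\C)$, the function $\mathcal E$ is thus the Blaschke area, up to an additive constant.

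\subsection{The area function}
\begin{prop}\label{prop:area}
We have $\tau_*<\infty$. The function $\mathcal E$ is bounded on $(-\tau_*,0]$, and it has no holomorphic extension to a neighbourhood of $-\tau_*$.
\end{prop}
\begin{proof}
On $(-\tau_*,0]$ we have $U_0\leq0<U_1$, so $\mathcal E$ is bounded by \eqref{eq:integrals}.

By Proposition \ref{prop:slit}, at each point of $S$ every $U_i$ is a Pick function of $\tau$ that is real on $(-\tau_*,\infty)$. By the Nevanlinna representation \cite[Chapter II]{Don}, it has the form
\[a+b\tau+\int_{(-\infty,-\tau_*]}\Big(\frac1{y-\tau}-\frac y{1+y^2}\Big)d\mu(y),\]
with $a\in\R$, $b\geq0$ and $\mu$ a non-negative measure. If $\tau_*=\infty$, then each $U_i$ is affine in $\tau$. For $i\geq1$ it has no zeros, so it is constant. Then $u\equiv0$, which forces $p_q\equiv0$. Hence $\tau_*<\infty$.

The representation also shows that, for $|\tau|<\tau_*$,
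\begin{equation}\label{eq:series}
U_i(\tau)=U_i(0)-\sum_{n\geq1}a_{i,n}(-\tau)^n,\qquad\text{with functions }a_{i,n}\geq0 .
\end{equation}
Suppose $\mathcal E$ extends holomorphically near $-\tau_*$. Pringsheim's theorem says that a power series with non-negative coefficients is singular at the positive point of its circle of convergence. So $\sum_nr^n\int_Sa_{0,n}\,dA_h<\infty$ for some $r>\tau_*$. By \eqref{eq:integrals}, the same holds for every $i$. The series \eqref{eq:series} therefore converge on $|\tau|\leq r$, both in $L^1(S)$ and at almost every point of $S$. We use them to produce a real solution for some $\tau<-\tau_*$.

At almost every point, $p_q\neq0$ and the identity
\[U_0\prod_{i\geq1}(U_i/r_i)^{n_i}=\tau p_q\]
persists on $|\tau|<r$. At such a point $U_1,\dots,U_l$ have no zeros in this disk. So $u$, which is determined by $\alpha_i(u)=\log(U_i/r_i)$, extends holomorphically to it. Thus the Taylor series $u=\sum_nu^{(n)}\tau^n$, whose coefficients are smooth and real, converges almost everywhere for $|\tau|<r$.

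Let $m_n$ be the mean of $u^{(n)}$. Equation \eqref{eq:toda} gives $\|\Delta u^{(n)}\|_{L^1}\leq Cr^{-n}$. The Green operator of $\Delta$ is bounded on $L^1$, so $\|u^{(n)}-m_n\|_{L^1}\leq Cr^{-n}$. Hence $\sum(u^{(n)}-m_n)\tau^n$ converges in $L^1$ and almost everywhere for $|\tau|<r$. Comparing the two series at one point shows that $\sum m_n\tau^n$ converges too. So the series for $u$ converges in $L^1$.

For $\tau\in(-r,-\tau_*)$ we obtain a real distributional solution $u\in L^1$ of \eqref{eq:toda} with $\Delta u\in L^1$. By Brezis-Merle \cite[Corollary 1]{BM}, a function on a surface whose Laplacian is in $L^1$ satisfies $e^{|u|}\in L^k_{loc}$ for all finite $k$. By elliptic regularity $u$ is smooth. This contradicts the definition of $\tau_*$.
\end{proof}

\subsection{Goldman's symplectic form}
Let $\Sigma=\{(s,t)\in\C^2:st\notin(-\infty,-\tau_*]\}$, which is star-shaped, and define
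\[\mathcal L_q\colon\Sigma\to\chi,\qquad\mathcal L_q(s,t)=\LC([c,sq],[\overline c,t\overline q]).\]
Where $s\neq0$, we use $s$ and $\tau=st$ as coordinates.

\begin{prop}\label{prop:goldman}
Where $s\neq0$ and $\mathcal L_q$ takes values in $\chi^{\mathrm{good}}$,
\[\mathcal L_q^*\omega_G=-i\langle X_0,Y_0\rangle\,\mathcal E'(\tau)\,\frac{ds}s\wedge d\tau .\]
\end{prop}
\begin{proof}
Take $w=\overline z$ and $q=\varphi\,dz^d$. The connections \eqref{eq:conn} live on a fixed bundle, with $\varphi_1=s\varphi$ and $\varphi_2=\tau\overline\varphi/s$, and $\psi$ depends only on $\tau$. So
\begin{align*}
s\,\partial_sA&=s\varphi\,Y_0\,dz-\varphi_2e^{\alpha_0(\psi)}X_0\,d\overline z,\\
\partial_\tau A&=-\partial_\tau\psi_z\,dz+\partial_\tau\big(\mathrm{Ad}(e^\psi)X+\varphi_2e^{\alpha_0(\psi)}X_0\big)d\overline z .
\end{align*}
Now $X_0$ is orthogonal to $\mathfrak h$, and $Y_0$ is orthogonal to $X_1,\dots,X_l$. Therefore
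\[\langle s\,\partial_sA\wedge\partial_\tau A\rangle=\langle X_0,Y_0\rangle\,\partial_\tau\big(\tau|\varphi|^2e^{\alpha_0(\psi)}\big)\,dz\wedge d\overline z=-i\langle X_0,Y_0\rangle\,\partial_\tau U_0\,dA_h ,\]
and we integrate over $S$.
\end{proof}

\subsection{Proof of Theorem B}
We have already shown that $0<\nu(q)<\infty$.

\begin{proof}[Proof of (1)]
The point $\mathcal L_q(0,0)$ lies in the Zariski open set $\chi^{\mathrm{good}}$, on which $\omega_G$ is algebraic. So there is a polynomial $f$ on $\C^N$, non-zero at this point, with $\chi\cap\{f\neq0\}\subset\chi^{\mathrm{good}}$, and a polynomial $2$-form $\beta$ such that $\omega_G=\beta/f$ on $\chi\cap\{f\neq 0\}$. Since $\Sigma$ is connected, $f\circ\mathcal L_q$ vanishes on no open set.

Suppose $\mathcal L_q$ extends meromorphically near a point with $\tau=-\tau_*$. Then so does $\mathcal L_q^*\beta/(f\circ\mathcal L_q)$. Restricting its coefficient to a generic line $s=\mathrm{const}$, Proposition \ref{prop:goldman} shows that $\mathcal E'$ extends meromorphically near $-\tau_*$. A pole at $-\tau_*$ would make $\mathcal E$ unbounded on $(-\tau_*,0]$. So $\mathcal E'$, and hence $\mathcal E$, extends holomorphically. This contradicts Proposition \ref{prop:area}.
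\end{proof}

\begin{proof}[Proof of (2)]
Such a map agrees with $\LC$ near $([c,q],[\overline c,\overline q])$. Its restriction to the $(s,t)$-plane is defined on $\{|s-1|<\epsilon,\ |\tau|<\tau_*+2\}$ for some $\epsilon>0$. This set meets $\Sigma$ in a connected set containing $s=t=1$. So the restriction extends $\mathcal L_q$ near $(s,\tau)=(1,-\tau_*)$, contradicting (1).
\end{proof}

For (3), we need a holomorphic disk in $\mathcal M_d(S)$ along which the norm decays.

\begin{lem}\label{lem:disk}
There are a holomorphic map $\zeta\mapsto[c_\zeta,q_\zeta]$ from $\D$ to $\mathcal M_d(S)$ and a continuous function $b>0$ on $\D$ such that $q_0\neq0$, $K(c_\zeta,c_0)\leq\frac{1+|\zeta|}{1-|\zeta|}$, $\|q_\zeta\|\leq b(\zeta)$, and
\[\frac1{2\pi}\int_0^{2\pi}\log b(re^{i\phi})\,d\phi\leq\frac d2\log(1-r)+C\qquad\text{for }\tfrac12\leq r<1 .\]
\end{lem}
\begin{proof}
Let $n=2\mathrm g-1$. The permutations $j\mapsto j+1$ and $j\mapsto-j$ of $\mathbb Z/n$ have an $n$-cycle as commutator. They therefore exhibit $S$ as a cover of $\C/\mathbb Z[i]$ that is branched only over $0$, and totally ramified there. Let $\omega$ be the pull-back of the standard $1$-form.

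Let $c_\zeta$ be the complex structure for which $\omega_\zeta=\omega+\zeta\overline\omega$ is holomorphic, and put $q_\zeta=\omega_\zeta^d$. The Beltrami form $\zeta\overline\omega/\omega$ and the periods of $\omega_\zeta$ are holomorphic in $\zeta$. So this is a holomorphic map \cite{Be2}, and the bound on $K(c_\zeta,c_0)$ holds.

On $(\widetilde S,c_\zeta)$, the form $\omega_\zeta$ has a primitive for which every preimage of the lattice $\Lambda_\zeta=\{a+\zeta\overline a:a\in\mathbb Z[i]\}$ is a critical point. Any disk that is the biholomorphic image of a subdomain under this primitive must miss $\Lambda_\zeta$. By Bloch's theorem, $\|\omega_\zeta\|$ is thus at most a constant times the covering radius of $\Lambda_\zeta$. If $\delta(\zeta)$ is the length of a shortest non-zero vector, the covering radius is at most a constant times $(1-|\zeta|^2)/\delta(\zeta)$. So we can take $b(\zeta)=C\big((1-|\zeta|)/\delta(\zeta)\big)^d$.

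Let $|\zeta|=r$ and $a\neq0$. The inequality $|a+\zeta\overline a|<\epsilon$ forces $|a|<\epsilon/(1-r)$, and it confines $\zeta$ to an arc of length at most $C\epsilon/|a|$. Summing over $a$, the subset of the circle where $\delta<\epsilon$ has length at most $C\epsilon^2/(1-r)$. Take $\epsilon=e^{-y}\sqrt{1-r}$ and integrate over $y>0$. This shows that the mean of $\log^+(\sqrt{1-r}/\delta)$ is bounded independently of $r$, which gives the estimate.
\end{proof}

\begin{proof}[Proof of (3)]
We use Hartogs' argument, with the disk of Lemma \ref{lem:disk}. Item (1) gives $\varepsilon\leq\|q_0\|^2/\nu(q_0)^2$, so we may assume $K\geq3$. Put $r=(K-1)/(K+1)$ and expand
\[\LC([c_\zeta,sq_\zeta],[\overline{c_0},t\overline{q_0}])=\sum_{j,k\geq0}a_{jk}(\zeta)s^jt^k .\]
By Theorem A(1), the coefficients $a_{jk}\colon\D\to\C^N$ are holomorphic.

Put $R(\zeta)=\varepsilon/(2b(\zeta)\|q_0\|)$. The assumed extension is defined on the compact set $\{|\zeta|=r,\ |s|\leq R(\zeta),\ |t|\leq1\}$, so it is bounded there by some $M$. Cauchy's estimates give $|a_{jk}(\zeta)|\leq MR(\zeta)^{-j}$ for $|\zeta|=r$. Since $\log|a_{jk}|$ is subharmonic, $|a_{jk}(0)|\leq MR_0^{-j}$, where $\log R_0$ is the mean of $\log R$ over this circle.

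So $\mathcal L_{q_0}$ extends holomorphically to $\{|s|<R_0,\ |t|<1\}$, and (1) forces $R_0\leq\nu(q_0)^{-2}$. By Lemma \ref{lem:disk}, $\varepsilon\leq C(1-r)^{d/2}\leq C'K^{-d/2}$. This completes the proofs of Theorems B and C.
\end{proof}

\end{document}
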